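\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ii}{\mathsf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}

\title[Arbitrary obstacles and singular potentials]{A Schiffer-type inverse obstacle problem with local data, arbitrary obstacles and singular potentials}
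\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation in a planar Lipschitz domain containing an unknown sound-soft obstacle. The obstacle is an arbitrary closed set with connected complement. The unknown potential is complex-valued and may belong to $L^p$ for any $p>1$, or to $L\log L$. We show that the Dirichlet-to-Neumann maps of two inequivalent configurations, restricted to any open part of the boundary, differ by an operator of infinite rank. Consequently, one boundary datum, chosen in advance, determines both the obstacle and the potential in any countable union of finite-dimensional H\"older families. Without a restriction on the configurations, no such datum exists. For bounded potentials, we extend the simultaneous recovery to all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

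This paper is about finding a sound-soft obstacle, together with the potential around it, from measurements on a small part of the boundary. Liimatainen, Lin and Ola \cite{LLO} solved this problem in the plane for smooth obstacles, real $C^{1,\alpha}$ potentials and measurements on the entire outer boundary. We remove these three restrictions. We also study whether the boundary datum in their theorem can be fixed before the configurations are known.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $\Gamma\subset\p\Omega$ be nonempty and relatively open.

\begin{definition}\label{def:adm}
A set $D\subset\Omega$, possibly empty, and a complex-valued function $q\in L^1(\Omega\setminus D)$, extended by zero to $\R^n$, form a \emph{configuration} if
\begin{enumerate}[\rm(i)]
\item $D$ is relatively closed, $\ol D\cap\ol\Gamma=\emptyset$, and $\Omega\setminus D$ is connected,
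\item $H^1(\R^n)$ is compactly embedded in $L^2(|q|\,dx)$,
\item $0$ is not a Dirichlet eigenvalue of $L_q:=-\Delta+q$ in $\Omega\setminus D$.
\end{enumerate}
\end{definition}

Condition (ii) makes the potential a compact perturbation of the Dirichlet form. In the plane it holds for $q\in L^p$, $p>1$, by Rellich's theorem, and for $q\in L\log L$ by Trudinger's inequality. The obstacle may contain cracks, have infinitely many components, and reach the inaccessible part of $\p\Omega$.

Let $H^{1/2}_\Gamma$ be the closure in $H^{1/2}(\p\Omega)$ of the traces of smooth functions whose supports meet $\p\Omega$ only in $\Gamma$. A \emph{lift} of $f\in H^{1/2}_\Gamma$ is a function $Ef\in H^1(\Omega)$ which has trace $f$ and vanishes near $\ol D$. Two lifts differ by an element of $H_0^1(\Omega\setminus D)$. The problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta+q)u=0&\text{in }\Omega\setminus D,\\
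u=0&\text{on }D,\\
u=f&\text{on }\p\Omega
\end{cases}
\end{equation}
has a unique weak solution $u_f\in Ef+H^1_0(\Omega\setminus D)$. The local Dirichlet-to-Neumann (DN) map $\Lambda_{D,q}:H^{1/2}_\Gamma\to(H^{1/2}_\Gamma)^*$ is given by the symmetric bilinear form
\begin{equation}\label{eq:DN}
\langle\Lambda_{D,q}f,g\rangle:=\int_\Omega(\nabla u_f\cdot\nabla Eg+q\,u_f\,Eg)\,dx .
\end{equation}
We consider the following problem.
\begin{enumerate}[label=\textbf{(IP)}]
\item Does $\Lambda_{D,q}$ determine $D$ and $q$? If so, is it enough to know $\Lambda_{D,q}f$ for one datum $f$ chosen in advance?
\end{enumerate}

A relatively closed subset $Z$ of an open set $\OO$ has zero $H^1$ capacity if and only if $H_0^1(\OO\setminus Z)=H_0^1(\OO)$; see \cite[Theorem 2.43]{HKM}. Such sets cannot be detected. We therefore call two configurations \emph{equivalent} if $D_1\triangle D_2$ has zero capacity and $q_1=q_2$ almost everywhere. Equivalent configurations have the same DN map. If the obstacles are closures of open sets, or unions of nondegenerate planar continua, then equivalence implies $D_1=D_2$.

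\para{Earlier works} Schiffer's problem asks whether one measurement determines a sound-soft obstacle in a known medium. The answer is positive for small obstacles \cite{CS} and for polyhedra \cite{AR}.

On a known planar domain, Bukhgeim \cite{Buk} recovered the potential from full boundary data. This was extended to $L^p$ potentials with $p>4/3$ in \cite{BTW}, and recently to all $p>1$ in \cite{Fei,CW}. Local data were treated for differentiable potentials in \cite{IUY,GT}, and for bounded potentials in \cite[Corollary 1.6]{CFKU}. See also \cite{Har2} on the planar local problem. An unknown smooth surface and a smooth potential were recovered from full data in \cite{CLT}.

The work closest to ours is \cite{LLO}. For any two different smooth planar obstacles with real $C^{1,\alpha}$ potentials, it constructs a datum on $\p\Omega$, depending on the pair, which distinguishes them. The potential is then obtained from the full DN map by \cite{GT}.

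For $n\ge3$, the smooth anisotropic Calder\'on problem with local data was solved in \cite{OAI}; see also \cite{CJLT,FK} for potentials. Building on \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.1]{CFKU} determine a smooth manifold and smooth potentials up to gauge. Their setting includes smooth obstacles in smooth media.

Harrach \cite{Har1} showed that one random current determines every piecewise polynomial conductivity. The role of infinite rank in single random measurements is developed in \cite{Ran}, where the rank property is proved for full DN maps of bounded potentials. We use this mechanism, with a covering argument of the type found in \cite{SYC}.

\para{Main result} Our main theorem is a strong form of uniqueness in the plane.

\begin{theorem}[Single measurement recovery of the obstacle and the potential]\label{thm:main}
Let $n=2$, and let $(D_1,q_1)$ and $(D_2,q_2)$ be inequivalent configurations. Then $\Lambda_{D_1,q_1}-\Lambda_{D_2,q_2}$ has infinite rank. Thus
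\[
\Lambda_{D_1,q_1}f\ne\Lambda_{D_2,q_2}f
\]
for every $f\in H^{1/2}_\Gamma$ outside a closed subspace of infinite codimension.
\end{theorem}

\begin{corollary}[Simultaneous recovery]\label{cor:main}
Two planar configurations have the same local DN map if and only if they are equivalent.
\end{corollary}

These statements contain the uniqueness results of \cite{LLO}. To our knowledge, the corollary is new for this class of potentials even when there are no obstacles.

We turn to the second question in \textbf{(IP)}. Call a class of configurations \emph{finitely parametrized} if it is a countable union of families $(D_t,q_t)_{t\in T}$, where $T\subset\R^d$ is bounded and $t\mapsto\Lambda_{D_t,q_t}$ is H\"older continuous in operator norm. The dimension $d$ and the exponent may depend on the family. An example is the class of all polygonal obstacles and cracks with all piecewise polynomial potentials, with no bound on the numbers of vertices or on the degrees (Lemma \ref{lem:polygons}).

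\begin{theorem}[A datum chosen in advance]\label{thm:single}
Let $n=2$.
\begin{enumerate}[\rm(i)]
\item Let $\mathcal C$ be finitely parametrized. Let $e_1,e_2,\dots$ be real-valued functions with dense span in $H^{1/2}_\Gamma$ and $\sum_k\|e_k\|<\infty$. Let $\xi_k$ be independent and uniformly distributed on $[-1,1]$, and put $f=\sum_k\xi_ke_k$. With probability one, any two configurations in $\mathcal C$ with $\Lambda_{D_1,q_1}f=\Lambda_{D_2,q_2}f$ are equivalent.
\item Let $f\in H^{1/2}_\Gamma$, and let $(D,q)$ be a configuration with $q$ smooth on some disc in $\Omega\setminus D$. There are a closed disc $D_0\subset\Omega\setminus D$ and $p\in C_c^\infty(\Omega\setminus(D\cup D_0))$ such that $(D\cup D_0,q+p)$ is a configuration and
\[
\Lambda_{D\cup D_0,\,q+p}f=\Lambda_{D,q}f .
\]
If $f$ and $q$ are real-valued, then so is $p$.
\end{enumerate}
\end{theorem}

Part (ii) shows that no datum works for all configurations. In particular, the real-valued datum in \cite{LLO} cannot be made independent of the pair, even for smooth potentials.

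\begin{theorem}[Higher dimensions]\label{thm:high}
Let $n\ge3$. Two configurations with bounded potentials have the same local DN map if and only if they are equivalent.
\end{theorem}

\begin{remark}
The planar results use only classical theorems. Theorem \ref{thm:high} rests on the local theorem of \cite{CFKU}, quoted below as Theorem \ref{thm:CFKU}; our contribution there is the treatment of arbitrary obstacles. We do not prove infinite rank for $n\ge3$. We also do not decide whether several fixed data could suffice for all configurations. For real potentials, a complex datum amounts to two real data and falls under this last question.
\end{remark}

\para{Outline of the proof} In contrast with \cite{LLO}, we recover the potential first. Following \cite{Buk}, we multiply two complex geometric optics (CGO) solutions with exponential factors $e^{\Phi}$ and $e^{-\ol\Phi}$, where $\Phi$ is holomorphic. The equations for their amplitudes depend on $\Phi$ only through the unimodular function $\omega=e^{\Phi-\ol\Phi}$.

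The new point is to replace stationary phase by weak limits of $\omega$. Let $U$ be a connected open set which enters $\Omega$ through $\Gamma$ and avoids both obstacles. By Runge's theorem, $\Phi$ can be uniformly small outside $U$, while inside $U$ the function $\omega$ approximates, in the weak-$*$ sense, any function of modulus at most one. The obstacles then do not see the phase. If the weak limit in $U$ is small, a Carleman estimate holds with a uniform constant.

With $V=q_1-q_2$, we take the weak limit to be $\varepsilon\ol V/|V|$ on a disc and zero in the rest of $U$. The CGO remainders are $O(\varepsilon)$. Up to $O(\varepsilon^2)$, the difference of the DN maps on these solutions is $\varepsilon$ times a Gram matrix, whose size is arbitrary. Hence finite rank forces $q_1=q_2$ on the common exterior of the obstacles. A duality argument then identifies the obstacles.

\para{Organization of the article} Section \ref{sec:prel} enlarges the domain, and Section \ref{sec:Carleman} contains the Carleman estimate. The potential is recovered in Section \ref{sec:potential} and the obstacle in Section \ref{sec:obstacle}. Theorems \ref{thm:single} and \ref{thm:high} are proved in Sections \ref{sec:single} and \ref{sec:high}.

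\section{Preliminaries}\label{sec:prel}

In this section $n\ge2$. All pairings are bilinear, functions in $H_0^1(\OO)$ are extended by zero, and norms without a specified domain are taken over $\R^n$. Every potential is integrable and satisfies Definition \ref{def:adm}(ii).

The transpose of a compact embedding is compact, so
\begin{equation}\label{eq:compact}
h_k\rightharpoonup h\ \text{ in }L^2(|q|\,dx)\quad\Longrightarrow\quad qh_k\to qh\ \text{ in }H^{-1}.
\end{equation}
In particular, $L_q:H_0^1(\OO)\to H^{-1}(\OO)$ is Fredholm of index zero for every bounded open set $\OO$. Compactness also gives, for each $x_0$,
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\ \sup_{\|w\|_{H^1}\le1}\int_{B(x_0,\delta)}(1+|q|)|w|^2\,dx=0 .
\end{equation}
Finally, there are smooth functions $\gamma_l$, equal to zero near $x_0$ and to one outside $B(x_0,1/l)$, such that
\begin{equation}\label{eq:point}
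\gamma_lw\to w\ \text{ in }H^1\quad\text{for every }w\in H^1 .
\end{equation}
To see this, take translates of a fixed cutoff in the variable $\log\log(1/|x-x_0|)$ and use Hardy's inequality, with a logarithmic weight if $n=2$.

\begin{lemma}\label{lem:stable}
Let $\OO$ be bounded and open, and let $L_q$ be invertible on $H_0^1(\OO)$. Let the open sets $\OO_k$ agree with $\OO$ outside $B(x_0,1/k)$, and let $\|p_k\|_{L^\infty}\to0$. For large $k$, the operators $L_q+p_k$ are invertible on $H_0^1(\OO_k)$, with uniformly bounded inverses.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $w_k\in H_0^1(\OO_k)$ with $\|\nabla w_k\|_{L^2}=1$, $\|(L_q+p_k)w_k\|_{H^{-1}(\OO_k)}\to0$ and $w_k\rightharpoonup w$ in $H^1$. Testing with $\ol{w_k}$ gives $\int q|w|^2\,dx=-1$, so $w\ne0$. For each $l$ we have $\gamma_lw\in H_0^1(\OO)$ and $\langle L_qw,\gamma_l\phi\rangle=0$ for $\phi\in C_c^\infty(\OO)$. By \eqref{eq:point}, $w\in H_0^1(\OO)$ and $L_qw=0$ in $\OO$. This contradicts invertibility.
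\end{proof}

Fix two configurations, and write $L_j:=L_{q_j}$, $\Lambda_j:=\Lambda_{D_j,q_j}$ and $V:=q_1-q_2$. Choose an open ball $B$ centered on $\Gamma$ with $\ol B\cap\p\Omega\subset\Gamma$ and $\ol B\cap(\ol{D_1}\cup\ol{D_2})=\emptyset$. The sets
\[
\tO_j:=(\Omega\setminus D_j)\cup B
\]
are connected. By Lemma \ref{lem:stable}, we may take $B$ so small that $L_j$ has an inverse $R_j:H^{-1}(\tO_j)\to H_0^1(\tO_j)$. This inverse is symmetric. Let $G$ be the component of $\tO_1\cap\tO_2$ containing $B$. It is disjoint from $\ol{D_1}\cup\ol{D_2}$. Fix a ball $W\Subset B\setminus\ol\Omega$, and put
\[
\mathcal S_j:=\{u\in H_0^1(\tO_j):L_ju=0\text{ in }\tO_j\setminus\ol W\}.
\]

\begin{lemma}\label{lem:identity}
Let $\chi\in C_c^\infty(\R^n)$ equal one near $\ol B$ and zero near $\ol{D_1}\cup\ol{D_2}$. The traces $f,g$ on $\p\Omega$ of $u\in\mathcal S_1$ and $v\in\mathcal S_2$ belong to $H^{1/2}_\Gamma$, and
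\begin{equation}\label{eq:identity}
\langle(\Lambda_1-\Lambda_2)f,g\rangle=\int_\Omega\chi Vuv\,dx+\int_\Omega\nabla\chi\cdot(v\nabla u-u\nabla v)\,dx .
\end{equation}
If $u=R_1F$ with $F\in L^2(W)$, and $\Lambda_1f=\Lambda_2f$, then $R_1F=R_2F$ in $W$.
\end{lemma}

\begin{proof}
Approximating $u$ by functions in $C_c^\infty(\tO_1)$ shows that $f\in H^{1/2}_\Gamma$ and $(1-\chi)u\in H_0^1(\Omega\setminus D_1)$. Thus $\chi u$ is a lift of $f$ for both obstacles, and $u|_\Omega$ solves \eqref{eq:main} for the first configuration. The same applies to $v$ and the second configuration. In \eqref{eq:DN}, use the lift $\chi v$ for $\langle\Lambda_1f,g\rangle$ and the lift $\chi u$ for $\langle\Lambda_2g,f\rangle$. Subtraction gives \eqref{eq:identity}.

For the last assertion, let $u'$ solve \eqref{eq:main} for the second configuration. Set $\widetilde u:=\chi u+(u'-\chi u|_\Omega)\in H_0^1(\tO_2)$, where the term in parentheses is extended by zero. Then $\widetilde u=u'$ in $\Omega$ and $\widetilde u=u$ outside $\Omega$. For $\phi\in C_c^\infty(\tO_2)$ we have
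\[
\langle L_2\widetilde u,\phi\rangle=\langle L_1u,\chi\phi\rangle=\int F\phi\,dx .
\]
Indeed, the contributions of $\Omega$ to the first two expressions are $\langle\Lambda_2f,\phi|_{\p\Omega}\rangle$ and $\langle\Lambda_1f,\phi|_{\p\Omega}\rangle$, and the contributions of $B\setminus\Omega$ are identical. Hence $\widetilde u=R_2F$.
\end{proof}

\section{Carleman estimate}\label{sec:Carleman}

Let $n=2$, and write $z=x_1+\ii x_2$, $\p=\p_z$ and $\db=\p_{\bar z}$. For a measurable function $\omega$ with $|\omega|=1$, define
\[
P_\omega\eta:=-4\db(\omega\,\p\eta)+q\omega\eta .
\]
Wherever $\Phi$ is holomorphic, the factorization $\Delta=4\db\p$ gives
\begin{equation}\label{eq:conj}
P_\omega=e^{\Phi}L_qe^{-\ol\Phi},\qquad\omega=e^{\Phi-\ol\Phi}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|\nabla\eta\|_{L^2}=2\|\p\eta\|_{L^2},\qquad
\|\sigma\|_{L^2}\le2\|\db\sigma\|_{H^{-1}}+\|\sigma\|_{H^{-1}} .
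\end{equation}

\begin{proposition}\label{prop:Carleman}
Let $\OO\subset\C$ be bounded and open, and let $L_q$ be invertible on $H_0^1(\OO)$. Let $W\subset U\Subset\OO$ be nonempty open sets, with $U$ connected. Suppose that $|\omega_k|=1$ and
\begin{equation}\label{eq:omega}
\omega_k\to1\ \text{ uniformly on }\C\setminus U,\qquad
\omega_k\to0\ \text{ weak-$*$ in }L^\infty(U).
\end{equation}
Put $H_W:=\{\eta\in H_0^1(\OO):\eta|_W=0\}$. There is $C>0$ such that, for all large $k$,
\begin{equation}\label{eq:Carleman}
\|\eta\|_{H^1}\le C\|P_{\omega_k}\eta\|_{H^{-1}(\OO)},\qquad\eta\in H_W .
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence there are $\eta_k\in H_W$ with $\|\nabla\eta_k\|_{L^2}=1$ and $g_k:=P_{\omega_k}\eta_k\to0$ in $H^{-1}(\OO)$. With $\sigma_k:=\omega_k\p\eta_k$, we have
\begin{equation}\label{eq:system}
\p\eta_k=\ol{\omega_k}\,\sigma_k,\qquad4\db\sigma_k=q\omega_k\eta_k-g_k\quad\text{in }\OO .
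\end{equation}
We may assume that $\sigma_k\rightharpoonup\sigma$ in $L^2$, and that $\eta_k\to\eta$ weakly in $H_0^1(\OO)$ and strongly in $L^2(|q|\,dx)$. Both $\omega_k$ and $\ol{\omega_k}$ converge weak-$*$ to $\omega_\infty:=\one_{\C\setminus U}$. Hence $\omega_k\eta_k\rightharpoonup\omega_\infty\eta$ in $L^2(|q|\,dx)$, and \eqref{eq:compact} shows that $\db\sigma_k$ converges strongly in $H^{-1}(\OO)$.

For $\theta\in C_c^\infty(\OO)$, apply \eqref{eq:planch} to $\theta(\sigma_k-\sigma)$. The terms $\theta(\sigma_k-\sigma)$ and $(\sigma_k-\sigma)\db\theta$ tend to zero in $H^{-1}$ by Rellich's theorem. Thus $\sigma_k\to\sigma$ strongly in $L^2_{\rm loc}(\OO)$, and we can pass to the limit in \eqref{eq:system}:
\[
\p\eta=\omega_\infty\sigma,\qquad4\db\sigma=q\omega_\infty\eta\quad\text{in }\OO .
\]
In $U$, the functions $\sigma$ and $\ol\eta$ are holomorphic. They vanish in $W$, and therefore in $U$. The factor $\omega_\infty$ may now be removed from both equations, which gives $L_q\eta=0$ in $\OO$. Hence $\eta=0$ and $\sigma=0$.

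It follows that $\int|q||\eta_k|^2\,dx\to0$ and $\|\p\eta_k\|_{L^2(U)}=\|\sigma_k\|_{L^2(U)}\to0$. Since $\omega_k\to1$ uniformly outside $U$,
\[
\langle g_k,\ol{\eta_k}\rangle=4\int\omega_k|\p\eta_k|^2\,dx+\int q\omega_k|\eta_k|^2\,dx=4\|\p\eta_k\|_{L^2}^2+o(1)=1+o(1).
\]
This contradicts $g_k\to0$.
\end{proof}

\begin{corollary}\label{cor:solve}
In the setting of Proposition \ref{prop:Carleman}, let $k$ be large and $a\in H_0^1(\OO)$. There is $r\in H_0^1(\OO)$ such that $\langle P_{\omega_k}\eta,a+r\rangle=0$ for all $\eta\in H_W$, and
\[
\|r\|_{H^1}\le C\big(\|\db a\|_{L^2(\OO\setminus W)}+\|q\omega_ka\|_{H^{-1}}\big).
\]
The constant and the threshold for $k$ do not depend on $a$, and the constant does not depend on $k$.
\end{corollary}

\begin{proof}
For $\eta\in H_W$ we have $\langle P_{\omega_k}\eta,a\rangle=4\int_{\OO\setminus W}\omega_k\p\eta\,\db a\,dx+\langle q\omega_ka,\eta\rangle$. By \eqref{eq:Carleman}, the map $P_{\omega_k}\eta\mapsto-\langle P_{\omega_k}\eta,a\rangle$ is a well-defined functional on a subspace of $H^{-1}(\OO)$, with the stated bound. Extend it by the Hahn--Banach theorem and represent it by $r$.
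\end{proof}

The same operator yields unique continuation for our class of potentials.

\begin{lemma}\label{lem:UCP}
Let $\OO\subset\C$ be open and connected, and let $w\in H^1_{\rm loc}(\OO)$ solve $L_qw=0$. If $w$ vanishes on a nonempty open set, then $w=0$.
\end{lemma}

\begin{proof}
Otherwise, after a translation, a closed disc $\{|z|\le\rho\}\subset\OO$ meets $\supp w$ at exactly one point $z_0$, with $|z_0|=\rho$. Let $\delta<\rho$ be small, and let $\theta\in C_c^\infty(B(z_0,\delta))$ equal one near $z_0$. The function $g:=L_q(\theta w)=-2\nabla\theta\cdot\nabla w-w\Delta\theta$ is in $L^2$ and is supported in $\{|z|\ge\rho'\}$ for some $\rho'>\rho$.

On $B(z_0,\delta)$ put $e^\Phi=(\rho'/z)^k$, $\omega=e^{\Phi-\ol\Phi}$, $\eta=e^{\ol\Phi}\theta w$ and $\sigma=\omega\p\eta$. By \eqref{eq:conj}, $4\db\sigma=q\omega\eta-e^\Phi g$. Poincar\'e's inequality and \eqref{eq:planch} give
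\[
\|\eta\|_{H^1}\le C\|\sigma\|_{L^2}\le C\big(\|g\|_{L^2}+\|q\omega\eta\|_{H^{-1}}+\|\sigma\|_{H^{-1}}\big),
\]
with $C$ independent of $k$ and $\delta$. By \eqref{eq:small}, the last two terms are absorbed if $\delta$ is small, independently of $k$. Thus $\|(\rho'/|z|)^k\theta w\|_{L^2}$ is bounded as $k\to\infty$. Hence $w=0$ near $z_0$, a contradiction.
\end{proof}

\section{Unique determination of the potential}\label{sec:potential}

We use the notation of Section \ref{sec:prel}.

\begin{theorem}\label{thm:potential}
Let $n=2$. If $\Lambda_1-\Lambda_2$ has finite rank, then $q_1=q_2$ almost everywhere in $G$.
\end{theorem}

\subsection{Choice of the phases}

Let $U$ be a bounded connected open set containing $\ol W$, and let $z_*$ be the center of $W$. Denote by $\mathcal R$ the set of polynomials in $1/(z-z_*)$.

Let $Q_1,\dots,Q_N\subset U\setminus\{z_*\}$ be disjoint closed discs or squares. Then $U\setminus\bigcup Q_i$ is connected and contains $z_*$. We apply Runge's theorem to its complement in the Riemann sphere. For any $h_i$ holomorphic near $Q_i$ and any $\varepsilon>0$, we obtain $h\in\mathcal R$ with
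\begin{equation}\label{eq:Runge}
|h-h_i|<\varepsilon\ \text{ on }Q_i,\qquad|h|<\varepsilon\ \text{ on }\C\setminus U .
\end{equation}
Fix a metric $d_*$ for the weak-$*$ topology on the closed unit ball of $L^\infty(U)$.

\begin{lemma}\label{lem:phases}
Let $\beta\in L^\infty(U)$ satisfy $|\beta|\le1$. There is a sequence of functions $\Phi\in\mathcal R$ along which $\Phi\to0$ uniformly on $\C\setminus U$ and $e^{\Phi-\ol\Phi}\to\beta$ weak-$*$ in $L^\infty(U)$.
\end{lemma}

\begin{proof}
First let $\beta=e^{2\ii\vartheta}$, with $\vartheta$ real, bounded and measurable. Approximate $\vartheta$ in $L^1(U)$ by a step function on a fine grid. Keep the squares contained in $U\setminus\{z_*\}$ and shrink them slightly. For any $\varepsilon>0$, this gives finitely many disjoint closed squares $Q_i$ and real numbers $c_i$ with
\[
\Big|U\setminus\bigcup Q_i\Big|+\sum_i\int_{Q_i}|\vartheta-c_i|\,dx<\varepsilon .
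\]
Choose $\Phi$ by \eqref{eq:Runge} with $h_i=\ii c_i$. Since $|e^{\Phi-\ol\Phi}|=1$ also between the squares, $\|e^{\Phi-\ol\Phi}-\beta\|_{L^1(U)}\le C\varepsilon$. Bounded convergence in $L^1$ implies weak-$*$ convergence, so the lemma holds when $|\beta|=1$.

In general, write $\beta=e^{\ii\alpha}\cos\vartheta$ with $\alpha,\vartheta$ real and measurable. Let $s_l:=\operatorname{sign}\sin(lx_1)$. The unimodular functions $e^{\ii\alpha}(\cos\vartheta+\ii s_l\sin\vartheta)$ converge weak-$*$ to $\beta$. A diagonal argument in the metric $d_*$ completes the proof.
\end{proof}

\subsection{The CGO solutions and the Gram matrix}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Suppose that $V\ne0$ on a subset of $G$ of positive measure. Choose a closed disc $K\subset G\cap\Omega$ with $\int_K|V|\,dx>0$, and a connected open set $U$ with $K\cup\ol W\subset U\Subset G$. Fix any $m\ge0$. The matrix
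\[
M_{ij}:=\int_K|V|\,z^i\,\ol z^{\,j}\,dx,\qquad0\le i,j\le m,
\]
is positive definite, because a nonzero polynomial has finitely many zeros. We will show that $\Lambda_1-\Lambda_2$ has rank at least $m+1$. All constants below are independent of the integer $k\ge1$.

\emph{Step 1: the amplitudes.} Fix $\chi_0\in C_c^\infty(G\setminus\{z_*\})$ equal to one near $\ol U\setminus W$. By \eqref{eq:Runge}, there are $h_{i,k}\in\mathcal R$ with $|h_{i,k}-z^i|<1/k$ on $K$ and $|h_{i,k}|<1/k$ on $\C\setminus U$. The functions $a_{i,k}:=\chi_0h_{i,k}\in C_c^\infty(G)$ satisfy
\begin{equation}\label{eq:amp}
\sup_K|a_{i,k}-z^i|+\sup_{\C\setminus U}|a_{i,k}|+\sup_{\C\setminus W}|\db a_{i,k}|\le C/k .
\end{equation}
They may be very large in $U\setminus K$. This is harmless because the phase is chosen after them.

\emph{Step 2: the phase.} Let $\beta_k:=k^{-1}\ol V/|V|$ on $K\cap\{V\ne0\}$, let $\beta_k:=0$ in the rest of $U$, and let $\beta_k:=1$ on $\C\setminus U$. By \eqref{eq:amp},
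\[
\sup_\C|\beta_ka_{i,k}|\le C/k,\qquad\int V\beta_ka_{i,k}\ol{a_{j,k}}\,dx=k^{-1}M_{ij}+O(k^{-2}).
\]
Since $q_l\in L^1$, the first bound shows that $q_l\beta_ka_{i,k}$ and $q_l\beta_k\ol{a_{i,k}}$ are $O(1/k)$ in $H^{-1}$ for $l=1,2$.

Keep $k$ fixed, and let $\Phi$ run through the sequence given by Lemma \ref{lem:phases} for $\beta_k|_U$. Then $\omega=e^{\Phi-\ol\Phi}\to\beta_k$ weak-$*$ in $L^\infty(\C)$. By \eqref{eq:compact}, $q_l\omega b\to q_l\beta_kb$ in $H^{-1}$ for each fixed bounded function $b$. We may therefore choose $\Phi_k\in\mathcal R$ such that $\omega_k:=e^{\Phi_k-\ol{\Phi_k}}$ satisfies, for all $i,j,l$,
\begin{gather}
\sup_{\C\setminus U}|\Phi_k|\le1/k,\qquad d_*(\omega_k|_U,\beta_k|_U)\le1/k,\label{eq:ph1}\\
\|q_l\omega_ka_{i,k}\|_{H^{-1}}+\|q_l\omega_k\ol{a_{i,k}}\|_{H^{-1}}\le C/k,\label{eq:ph2}\\
\int V\omega_ka_{i,k}\ol{a_{j,k}}\,dx=k^{-1}M_{ij}+O(k^{-2}).\label{eq:ph3}
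\end{gather}
As $|\beta_k|\le1/k$ in $U$, both sequences $(\omega_k)$ and $(\ol{\omega_k})$ satisfy \eqref{eq:omega}.

\emph{Step 3: the solutions.} Apply Corollary \ref{cor:solve} on $\tO_1$ to $q_1$, $\omega_k$ and $a_{i,k}$. Apply it also on $\tO_2$ to $\ol{q_2}$, $\ol{\omega_k}$ and $a_{j,k}$. For large $k$, \eqref{eq:amp} and \eqref{eq:ph2} give remainders $r_{i,k}\in H_0^1(\tO_1)$ and $s_{j,k}\in H_0^1(\tO_2)$ with
\begin{equation}\label{eq:rem}
\|r_{i,k}\|_{H^1}+\|s_{j,k}\|_{H^1}\le C/k .
\end{equation}
Let $\zeta$ be smooth, equal to zero near $z_*$ and to one outside $W$. Set
\[
u_{i,k}:=\zeta e^{\Phi_k}(a_{i,k}+r_{i,k}),\qquad v_{j,k}:=\zeta e^{-\ol{\Phi_k}}(\ol{a_{j,k}}+\ol{s_{j,k}}).
\]
If $\phi\in C_c^\infty(\tO_1\setminus\ol W)$, then $\eta:=e^{\ol{\Phi_k}}\phi\in H_W$, and \eqref{eq:conj} gives
\[
\langle L_1\phi,u_{i,k}\rangle=\langle P_{\omega_k}\eta,a_{i,k}+r_{i,k}\rangle=0 .
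\]
Thus $u_{i,k}\in\mathcal S_1$. The same calculation with $\ol{q_2}$ and $-\Phi_k$, followed by complex conjugation, gives $v_{j,k}\in\mathcal S_2$.

\emph{Step 4: the rank.} We insert these solutions in \eqref{eq:identity}, with a fixed $\chi$ equal to one near $\ol B\cup\ol U\cup\supp\chi_0$. The amplitudes vanish near $\supp\nabla\chi$. On that set, $\Phi_k$ and $\Phi_k'$ are uniformly bounded by \eqref{eq:ph1} and Cauchy's estimate. Hence the second integral in \eqref{eq:identity} is $O(k^{-2})$ by \eqref{eq:rem}. The first integral equals
\[
\int V\omega_ka_{i,k}\ol{a_{j,k}}\,dx+\langle V\omega_ka_{i,k},\ol{s_{j,k}}\rangle+\langle V\omega_k\ol{a_{j,k}},r_{i,k}\rangle+\int\chi V\omega_kr_{i,k}\ol{s_{j,k}}\,dx .
\]
The last three terms are $O(k^{-2})$ by \eqref{eq:ph2} and \eqref{eq:rem}. In view of \eqref{eq:ph3},
\[
k\,\big\langle(\Lambda_1-\Lambda_2)u_{i,k}|_{\p\Omega},\,v_{j,k}|_{\p\Omega}\big\rangle\longrightarrow M_{ij}.
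\]
The matrix on the left is invertible for large $k$, so the rank is at least $m+1$. Since $m$ is arbitrary, this contradicts the hypothesis.
\end{proof}

\section{Unique determination of the obstacle}\label{sec:obstacle}

In this section either $n=2$, or $n\ge3$ and the potentials are bounded. Unique continuation holds by Lemma \ref{lem:UCP} in the first case and is classical in the second.

\begin{theorem}\label{thm:obstacle}
If $q_1=q_2$ in $G$ and $\Lambda_1-\Lambda_2$ has finite rank, then the two configurations are equivalent.
\end{theorem}

We assume these hypotheses and denote the rank by $m$. Since $\p G$ has no regularity, we express vanishing on it through the space
\[
\mathcal I:=\{g\in H_0^1(\tO_1):\one_G\,\theta g\in H_0^1(G)\text{ for all }\theta\in C_c^\infty(\tO_1)\}.
\]
This subspace is closed and is preserved by multiplication by functions in $C_c^\infty(\R^n)$. It contains $C_c^\infty(G)$ and every $g\in H_0^1(\tO_1)$ that vanishes in $G$.

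\begin{lemma}\label{lem:ideal}
One has $\mathcal I=H_0^1(\tO_1)$.
\end{lemma}

\begin{proof}
Let $\mathcal S:=R_1L^2(W)$, and let $\mathcal E$ consist of those $u\in\mathcal S$ whose traces lie in the kernel of $\Lambda_1-\Lambda_2$. Then $\dim(\mathcal S/\mathcal E)\le m$.

We first show that $\mathcal E\subset\mathcal I$. Let $u=R_1F\in\mathcal E$. The difference $u-R_2F$ solves the homogeneous equation in $G$ and vanishes in $W$ by Lemma \ref{lem:identity}. Hence it vanishes in $G$. Choose $\phi_k\in C_c^\infty(\tO_2)$ converging to $R_2F$ in $H^1$. For $\theta\in C_c^\infty(\tO_1)$ we have $\one_G\theta\phi_k\in C_c^\infty(G)$, because $G$ is a component of $\tO_1\cap\tO_2$. These functions converge to $\one_G\theta u$ in $H^1(G)$, so $u\in\mathcal I$.

Suppose that a nonzero $\ell\in H^{-1}(\tO_1)$ annihilates $\mathcal I$. Its support is disjoint from $G$, and it is infinite by \eqref{eq:point}. Choose disjoint closed balls $B_0,\dots,B_m\subset\tO_1\setminus\ol W$ centered on $\supp\ell$. By \eqref{eq:small}, we may take them so small that
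\begin{equation}\label{eq:coercive}
\int|q_1||w|^2\,dx\le\tfrac12\|\nabla w\|_{L^2}^2\quad\text{for }w\in H^1\text{ supported in }\textstyle\bigcup B_i .
\end{equation}
Choose smooth $\theta_i$ supported in $B_i$ with $\theta_i\ell\ne0$. These $m+1$ functionals are linearly independent and annihilate $\mathcal I\supset\mathcal E$. Some nonzero linear combination $\ell'$ of them therefore annihilates $\mathcal S$.

Put $w:=R_1\ell'$. For $F\in L^2(W)$ we have $\int Fw\,dx=\langle\ell',R_1F\rangle=0$, so $w=0$ in $W$. The sets $G$ and $\tO_1\setminus\bigcup B_i$ are connected and contain $W$, and $L_1w=0$ in both. Thus $w$ vanishes in both. Vanishing in $G$ gives $\ol w\in\mathcal I$, whence
\[
0=\langle\ell',\ol w\rangle=\int(|\nabla w|^2+q_1|w|^2)\,dx .
\]
By \eqref{eq:coercive}, $w=0$. This contradicts $\ell'\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
By Lemma \ref{lem:ideal}, $\one_G\phi\in H_0^1(G)$ for every $\phi\in C_c^\infty(\tO_1)$. In particular, $\one_G\in H^1_{\rm loc}(\tO_1)$. A Sobolev function with two values has zero gradient, and $\tO_1$ is connected, so $\one_G=1$ almost everywhere in $\tO_1$. It follows that $H_0^1(\tO_1)=H_0^1(G)$, that is, $\tO_1\setminus G$ has zero capacity. The same holds for $\tO_2\setminus G$ by symmetry. The union of these two sets contains $D_1\triangle D_2$. Both potentials vanish almost everywhere outside $G$, so $q_1=q_2$ almost everywhere.
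\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
By Theorems \ref{thm:potential} and \ref{thm:obstacle}, finite rank implies equivalence. The converse part of the corollary was observed in Section \ref{sec:intro}.
\end{proof}

\section{A datum chosen in advance}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:single}{\rm(i)}]
It suffices to treat one pair of families. The differences of their DN maps form a family $S_t$, indexed by a bounded set $T\subset\R^d$, with $\|S_t-S_{t'}\|\le C|t-t'|^\alpha$ for some $\alpha>0$. Fix an integer $N>d/\alpha$. For $I\subset\mathbb N$ with $|I|=N$ and $l\in\mathbb N$, let $T_{I,l}$ be the set of $t\in T$ such that
\[
\Big\|S_t\sum_{k\in I}c_ke_k\Big\|\ge|c|/l\quad\text{for all }c\in\R^I .
\]
If $t$ corresponds to inequivalent configurations, the vectors $S_te_k$ span an infinite-dimensional space by Theorem \ref{thm:main}. Hence $t$ lies in one of the countably many sets $T_{I,l}$.

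Cover $T_{I,l}$ by $O(\delta^{-d})$ balls of radius $\delta$ centered in $T_{I,l}$. Note that $\|f\|\le\sum\|e_k\|$. If $S_tf=0$ for some $t\in T_{I,l}$, then $\|S_{t'}f\|\le C\delta^\alpha$ for one of the centers $t'$. For fixed $t'$ and fixed $(\xi_k)_{k\notin I}$, this confines $(\xi_k)_{k\in I}$ to a set of diameter at most $2Cl\delta^\alpha$. The event that $S_tf=0$ for some $t\in T_{I,l}$ therefore has outer probability $O(\delta^{N\alpha-d})$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:polygons}
Consider all planar configurations in which $D$ is a finite union of closed triangles and segments in $\Omega$, and $q$ is the restriction of a finite sum $\sum P_i\one_{T_i}$, with polynomials $P_i$ and triangles $T_i$. This class is finitely parametrized.
\end{lemma}

\begin{proof}
Write $D$ as a finite simplicial complex. Fix its combinatorial type, the number of triangles $T_i$ and a bound on the degrees; there are countably many choices. Let $t$ list all vertices and coefficients. By the Lindel\"of property, it suffices to prove H\"older continuity near each parameter $t_0$ that defines a configuration.

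For each vertex $v$ of $D_{t_0}$, extend its piecewise affine hat function to a Lipschitz function $\phi_v$ with compact support in $\Omega$. For $t$ near $t_0$, the map $\Psi_t:=\mathrm{id}+\sum_v(v(t)-v(t_0))\phi_v$ is bi-Lipschitz, equals the identity near $\p\Omega$, and maps $D_{t_0}$ onto $D_t$. Pull back \eqref{eq:DN} by $\Psi_t$. The leading coefficient is Lipschitz in $t$ with values in $L^\infty$. The potential is $\frac12$-H\"older with values in $L^2$, since the sets $\Psi_t^{-1}(T_i(t))$ change by area $O(|t-t'|)$. As $H^1\subset L^4$, the forms are H\"older continuous in $t$ on a fixed space. The same is true of the inverse Dirichlet operators near $t_0$, and hence of the DN maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}{\rm(ii)}]
If $f=0$, Lemma \ref{lem:stable} allows us to take $p=0$ and a small disc $D_0$. Let $f\ne0$ and $u:=u_f$. By Lemma \ref{lem:UCP}, there is a disc $B(x_0,3\delta)\Subset\Omega\setminus D$ on which $q$ is smooth and $u$ has no zeros. We use lifts that vanish near this disc.

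Let $\gamma_k$ be as in \eqref{eq:point}, and let $Z_k$ be a closed disc centered at $x_0$ near which $\gamma_k=0$. Put $\OO_k:=\Omega\setminus(D\cup Z_k)$. For large $k$, Lemma \ref{lem:stable} gives a solution $u_k$ of \eqref{eq:main} with obstacle $D\cup Z_k$. We have $u_k-\gamma_ku\in H_0^1(\OO_k)$ and $L_q(u_k-\gamma_ku)=L_q(u-\gamma_ku)$ in $\OO_k$. Hence $u_k\to u$ in $H^1(\Omega)$, by the same lemma and \eqref{eq:point}. The convergence is smooth near the annulus $A:=\{\delta\le|x-x_0|\le2\delta\}$.

Choose a real $\theta\in C_c^\infty(B(x_0,2\delta))$ equal to one on $B(x_0,\delta)$, and set $v_k:=u+\theta(u_k-u)$. In $\OO_k$, the function $L_qv_k$ is smooth, is supported in $A$, and tends to zero uniformly. For large $k$, $|v_k|$ is bounded below on $A$. Define $p_k:=-(L_qv_k)/v_k$ on $A$ and $p_k:=0$ elsewhere. Then $p_k\in C_c^\infty(\OO_k)$ and $\|p_k\|_{L^\infty}\to0$.

By Lemma \ref{lem:stable}, $(D\cup Z_k,q+p_k)$ is a configuration for large $k$, and $v_k$ is its solution with datum $f$. Since $v_k=u$ and $p_k=0$ outside $B(x_0,2\delta)$, the Neumann data \eqref{eq:DN} agree. All these functions are real when $f$ and $q$ are real.
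\end{proof}

\section{Higher dimensions}\label{sec:high}

Let $n\ge3$, and let the potentials be bounded. We use the following Euclidean case of the local theorem in \cite{CFKU}, which builds on \cite{OAI}.

\begin{theorem}[{\cite[Theorem 2.1(iii)]{CFKU}}]\label{thm:CFKU}
Let $Y\Subset Y'$ be balls centered at $x_0$, and let $q_1,q_2\in L^\infty(Y';\C)$. Suppose that $L_1$ is invertible on $H_0^1(Y')$, with Green kernel $\mathcal K$. Let $Y_-\subset Y$ be one side of a smooth hypersurface through $x_0$, and let $V\in L^2(Y)$ vanish in $Y_-$. Suppose that, on $(Y_-\times Y)\cup(Y\times Y_-)$ with the diagonal removed, a function $H\in L^2_{\rm loc}$ vanishes for $y\in Y_-$ and satisfies
\[
L_{1,x}H=0,\qquad L_{2,y}H=V(y)\mathcal K(x,y).
\]
Then $V=0$ near $x_0$.
\end{theorem}

We also use two classical estimates for bounded $q$. If $x_1$ lies outside a closed ball $B'$ and $\varphi=|x-x_1|^{-1}+\text{const}$, then for large $\tau$
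\begin{equation}\label{eq:Hormander}
\|e^{\tau\varphi}w\|_{L^2}\le C\|e^{\tau\varphi}L_qw\|_{L^2},\qquad w\in H^2,\ \supp w\subset B';
\end{equation}
see \cite[Chapter VIII]{Hor}. The resulting three-ball inequality gives propagation of smallness. If $\OO\supset W$ is open and connected and $Z\subset\OO$ is compact, there are $C>0$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:three}
\|v\|_{L^2(Z)}\le C\|v\|_{L^2(W)}^\kappa\|v\|_{L^2(\OO)}^{1-\kappa}\quad\text{whenever }L_qv=0\text{ in }\OO .
\end{equation}
To apply Theorem \ref{thm:CFKU}, we must pass from the Green operator of the rough set $\tO_1$ to that of a ball. We do this by quantitative Runge approximation, as in \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm:high}]
Assume that $\Lambda_1=\Lambda_2$. By Theorem \ref{thm:obstacle}, it suffices to prove that $V=0$ in $G$. Let $G_0$ be the component of $G\setminus\supp V$ containing $W$, and suppose that $G_0\ne G$. Then there are a ball $B_0\subset G_0$ and a point $x_0\in\p B_0\cap G\cap\supp V$. Let $x_1$ be the midpoint of $x_0$ and the center of $B_0$. Choose $\rho<|x_0-x_1|$ so small that $Y':=B(x_0,3\rho)\Subset G\setminus\ol W$ and $L_1$ has a Dirichlet inverse $R'$ on $Y'$.

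\emph{Step 1: global solutions.} For $F\in L^2(W)$, Lemma \ref{lem:identity} and unique continuation give $R_1F=R_2F$ in $G_0$. For $F\in L^2(G_0)$, symmetry then gives $R_1F=R_2F$ in $W$, and hence in $G_0$. Thus $w=(R_2-R_1)F$ satisfies
\begin{equation}\label{eq:global}
L_2w=VR_1F\ \text{ in }G,\qquad w=0\ \text{ in }G_0,\qquad F\in L^2(G_0).
\end{equation}

\emph{Step 2: local solutions.} We claim that there is a ball $Y=B(x_0,r)$ with the following property. For every $\psi\in H^1(Y')$ with $L_1\psi=0$, there is $w_\psi$ such that
\begin{equation}\label{eq:local}
L_2w_\psi=V\psi\ \text{ in }Y,\qquad w_\psi=0\ \text{ in }Y\cap B_0,\qquad\|w_\psi\|_{L^2(Y)}\le C\|\psi\|_{H^1(Y')} .
\end{equation}
Normalize $\|\psi\|_{H^1(Y')}=1$. Let $\theta\in C_c^\infty(Y')$ equal one on $B(x_0,2\rho)$. For $h\in L^2(B(x_0,\rho))$ we have $\int h\psi\,dx=\int(R_1h)L_1(\theta\psi)\,dx$. Apply \eqref{eq:three} to $R_1h$ in $\tO_1\setminus\ol{B(x_0,\rho)}$, with $Z=\supp\nabla\theta$. Young's inequality gives a fixed $M>0$ such that
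\[
\Big|\int h\psi\,dx\Big|\le Ce^{-k}\|h\|_{L^2}+Ce^{Mk}\|R_1h\|_{L^2(W)},\qquad k\ge0 .
\]
Extend the functional $(h,R_1h|_W)\mapsto\int h\psi\,dx$ by the Hahn--Banach theorem. Since $R_1$ is symmetric, we obtain $F_k\in L^2(W)$ with
\[
\|F_k\|_{L^2}\le Ce^{Mk},\qquad\|R_1F_k-\psi\|_{L^2(B(x_0,\rho))}\le Ce^{-k}.
\]
Set $w_k:=(R_2-R_1)F_k$ and $d_k:=w_{k+1}-w_k$. By \eqref{eq:global}, $d_k=0$ in $B_0$ and $\|L_2d_k\|_{L^2(B(x_0,\rho))}\le Ce^{-k}$. Also, $\|d_k\|_{H^1}\le Ce^{Mk}$.

The weight $\varphi:=|x-x_1|^{-1}-|x_0-x_1|^{-1}$ is negative outside $B_0\cup\{x_0\}$. Apply \eqref{eq:Hormander} to $\theta'd_k$, where $\theta'\in C_c^\infty(B(x_0,\rho))$ equals one on $B(x_0,\rho/2)$. There are $c,C_0>0$ such that, for $r<\rho/2$ and large $\tau$,
\[
\|d_k\|_{L^2(B(x_0,r))}\le Ce^{C_0r\tau}\big(e^{-k}+e^{Mk-c\tau}\big).
\]
Take $\tau=(M+1)k/c$, and fix $r$ so small that $C_0r(M+1)/c\le1/2$. Then $\|d_k\|_{L^2(Y)}\le Ce^{-k/2}$ for large $k$. The limit of $w_k$ in $L^2(Y)$ satisfies \eqref{eq:local}.

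\emph{Step 3: the kernel.} Put $Y_-:=Y\cap B_0$. For $F\in L^2(Y_-)$, let $\psi:=R'F-R_1F|_{Y'}$ and $\mathcal HF:=(R_2-R_1)F|_Y+w_\psi$. Then
\[
L_2\mathcal HF=VR'F\ \text{ in }Y,\qquad\mathcal HF=0\ \text{ in }Y_- .
\]
These conditions determine $\mathcal HF$ by unique continuation. Hence $\mathcal H:L^2(Y_-)\to L^2(Y)$ is linear and bounded. For $\phi\in C_c^\infty(Y_-)$ we have $VR'L_1\phi=V\phi=0$, so $\mathcal HL_1\phi=0$.

The transpose $\mathcal H^t$ thus maps $L^2(Y)$ to solutions of $L_1u=0$ in $Y_-$. Interior estimates give $|\mathcal H^tg(x)|\le C\|g\|_{L^2(Y)}$, locally uniformly in $x\in Y_-$. Therefore $\mathcal H^tg(x)=\int H(x,y)g(y)\,dy$ with $H\in L^2_{\rm loc}(Y_-\times Y)$. This kernel vanishes for $y\in Y_-$, and we extend it by zero to $Y\times Y_-$. It satisfies the hypotheses of Theorem \ref{thm:CFKU}, with $\mathcal K$ the kernel of $R'$. Hence $V=0$ near $x_0$, contradicting $x_0\in\supp V$.
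\end{proof}

\end{document}
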